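# A short proof of the Bressan–Shen nonlocal-to-local limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressan and Shen proved that solutions of a nonlocal traffic model with exponential kernel converge to the entropy solution of the local model, when the velocity is affine and the initial datum is uniformly positive and of bounded variation. We derive this theorem from one pointwise inequality between two averaged densities. Comparison with a translate gives compactness, and comparison with a constant gives all of Kruzhkov's entropy inequalities. The proof applies directly to weak solutions, allows vacuum, and covers every nonincreasing Lipschitz velocity.

## 1. Statement and context

Let $v:[0,R]\to\mathbb R$ be Lipschitz and nonincreasing, and put $f(r)=rv(r)$. For $\varepsilon>0$ let

$$
Aw(x)=A_\varepsilon w(x)=\int_0^\infty e^{-s}\,w(x+\varepsilon s)\,ds .
$$

The nonlocal traffic model is

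$$
\rho_t+\big(\rho\,v(q)\big)_x=0,\qquad q=A\rho,\qquad \rho(0,\cdot)=\bar\rho . \tag{1}
$$

A *solution* is a function $\rho\in C([0,\infty);L^1_{\rm loc}(\mathbb R))$ with values in $[0,R]$ that satisfies (1) in distributions. It is well known that there is exactly one [13; 8, Proposition 2.1]. Appendix A gives a proof for completeness.

For a function $F$ write

$$
[F](a,b)=\operatorname{sgn}(a-b)\big(F(a)-F(b)\big)=F(\max\{a,b\})-F(\min\{a,b\}).
$$

An *entropy solution* of $u_t+f(u)_x=0$ with datum $\bar\rho$ is a function $u\in C([0,\infty);L^1_{\rm loc})$ with values in $[0,R]$ such that $u(0,\cdot)=\bar\rho$ and, in distributions on $t>0$,

$$
|u-k|_t+[f](u,k)_x\le0\qquad\text{for every }k\in[0,R]. \tag{2}
$$

The choices $k=0$ and $k=R$ give the conservation law itself, so other real values of $k$ would add nothing.

**Theorem 1.** *Let $\bar\rho:\mathbb R\to[0,R]$ have bounded variation, and let $\rho_\varepsilon$ solve (1). As $\varepsilon\to0$, both $\rho_\varepsilon$ and $q_\varepsilon=A_\varepsilon\rho_\varepsilon$ converge in $C([0,T];L^1_{\rm loc})$, for every $T$, to the unique entropy solution with datum $\bar\rho$.*

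The main theorem of Bressan and Shen [2, Theorem 6.1] is the case in which $v$ is affine and $\inf\bar\rho>0$. Theorem 1 also contains their Theorem 5.1, on convergence to a weak solution.

### Previous proofs

The original proof [2] rewrites (1) as a relaxation system in tilted coordinates to bound the variation of $\rho_\varepsilon$. It then estimates the production of the entropy $\rho^2/2$ by the Hardy–Littlewood rearrangement inequality. It concludes with the theorem of Panov [16] and De Lellis, Otto and Westdickenberg [11] that one strictly convex entropy suffices. Bressan and Shen later found a much shorter entropy computation, valid for more general $v$, which still uses the single-entropy theorem [3].

Coclite, Coron, De Nitti, Keimer and Pflug [5] found a closed equation for $q$ and bounded the variation of $q$, which allows vacuum. Together with [3], this is the shortest complete earlier proof that I know. It has four parts:

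1. Derive the equation for $q$ using characteristics.
2. Smooth the datum, differentiate the equation to bound the variation, and remove the smoothing by a stability theorem.
3. Carry out a separate entropy computation for $\rho$.
4. Apply the single-entropy theorem.

Several later works go further in other directions.

- Colombo, Crippa, Marconi and Spinolo [8] treat convex kernels and obtain a rate. They replace parts 3 and 4 by a longer direct argument for all convex entropies.
- Merely bounded data have been treated by Oleinik-type estimates, under extra conditions on $v$ [4], and by compensated compactness [6].
- Keimer and Pflug [14] obtain weak-star convergence for very general kernels through viscosity solutions of Hamilton–Jacobi equations.
- Closest to this note, De Nitti and Huang [12] prove, in a study of numerical schemes, entropy inequalities for $q$. For the exponential kernel they also prove that $q$ is $L^1$-contractive.

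### What is new

The contribution is the proof. The single inequality (5) below replaces parts 2, 3 and 4, and part 1 becomes one line of algebra. The proof uses no characteristics, no smoothing, no differentiated equation and no estimate of entropy production.

I claim no priority for the separate ingredients. Equation (4) is the equation of [5] in conservation form. The contraction and the entropy inequality that follow from (5) appear in [12], the latter in a different form. Comparison with translates and constants is the classical method for monotone approximations [15, 10]. Coclite, Karlsen and Risebro [7] used contraction and entropy inequalities for a filtered variable in a different, Lagrangian, traffic model.

As a by-product, Section 3 removes the bounded variation hypothesis in a few lines, with no nondegeneracy condition on $v$ or $f$.

Beyond calculus for Lipschitz functions, the proof uses two textbook facts.

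**(H)** (Helly and Arzelà–Ascoli; see [1, Chapter 2].) Suppose that functions $q_n:[0,\infty)\times\mathbb R\to[0,R]$ satisfy $\operatorname{TV}(q_n(t))\le C$ and $\|q_n(t)-q_n(s)\|_{L^1}\le C|t-s|$. Then a subsequence converges in $C([0,T];L^1_{\rm loc})$ for every $T$.

**(K)** (Kruzhkov [15]; see [1, Chapter 6] for Lipschitz fluxes.) There is at most one entropy solution with a given datum.

## 2. Proof of Theorem 1

The operator $A$ preserves order and commutes with translations and derivatives. Differentiating $Aw(x)=\varepsilon^{-1}\int_x^\infty e^{(x-y)/\varepsilon}w(y)\,dy$ gives, for bounded $w$,

$$
\varepsilon\,(Aw)_x=Aw-w. \tag{3}
$$

In particular $\rho=q-\varepsilon q_x$, and $A(w-\varepsilon w_x)=w$ for bounded Lipschitz $w$.

**Step 1. The equation for $q$.** Put

$$
V(r)=\int_0^r v(s)\,ds,\qquad g=V-f .
$$

Since $g'(r)=-rv'(r)\ge0$ almost everywhere, **$g$ is nondecreasing**. Let $L$ be a Lipschitz constant for both $V$ and $g$.

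The function $q$ takes values in $[0,R]$, and $q_x=(q-\rho)/\varepsilon$ is bounded. Hence

$$
\rho\,v(q)=(q-\varepsilon q_x)\,v(q)=V(q)-\varepsilon V(q)_x-g(q),
$$

and so $A(\rho v(q))=V(q)-Ag(q)$. Applying $A$ to (1), that is, averaging its translates, gives

$$
q_t+V(q)_x=\big(Ag(q)\big)_x=\frac{Ag(q)-g(q)}{\varepsilon}. \tag{4}
$$

Thus $q_t$ is bounded too. So $q$ is Lipschitz in $(t,x)$, and (4) holds almost everywhere.

**Step 2. The inequality.** *Any two Lipschitz solutions $q,p$ of (4) with values in $[0,R]$ satisfy*

$$
\boxed{\;|q-p|_t+\Big([V](q,p)-A\,[g](q,p)\Big)_x\le0\quad\text{a.e.}\;} \tag{5}
$$

Let $\sigma=\operatorname{sgn}(q-p)$ and $d=g(q)-g(p)$. Subtract the two equations and multiply by $\sigma$. The left side becomes $|q-p|_t+[V](q,p)_x$. This is clear where $q\ne p$. It also holds almost everywhere on $\{q=p\}$, because the gradient of a Lipschitz function vanishes almost everywhere on its zero set.

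Since $g$ is nondecreasing, $\sigma d=|d|=[g](q,p)$. By (3), the right side is therefore

$$
\frac{\sigma Ad-|d|}{\varepsilon}\le\frac{A|d|-|d|}{\varepsilon}=(A|d|)_x .
$$

This proves (5).

**Step 3. Translates give compactness.** For $0<\lambda\le1/(2\varepsilon)$ put $N_\lambda(w)=\int|w|\,e^{-\lambda|x|}dx$. Then

$$
N_\lambda(Aw)\le N_\lambda(w)\int_0^\infty e^{-s+\lambda\varepsilon s}\,ds\le2N_\lambda(w).
$$

The flux in (5) is at most $L(|q-p|+A|q-p|)$ in absolute value. Multiplying (5) by $e^{-\lambda|x|}$ and integrating by parts gives $\frac{d}{dt}N_\lambda(q-p)\le3L\lambda\,N_\lambda(q-p)$. Hence

$$
N_\lambda\big(q(t)-p(t)\big)\le e^{3L\lambda t}\,N_\lambda\big(q(0)-p(0)\big). \tag{6}
$$

Take $p(t,x)=q(t,x+h)$ and let $\lambda\to0$. This yields

$$
\|q(t,\cdot+h)-q(t)\|_{L^1}\le\big\|A\big(\bar\rho(\cdot+h)-\bar\rho\big)\big\|_{L^1}\le|h|\operatorname{TV}(\bar\rho).
$$

So $\|q_x(t)\|_{L^1}\le\operatorname{TV}(\bar\rho)$. Since $q_t=A(g(q)_x)-V(q)_x$ and $q-\rho=\varepsilon q_x$, we also get

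$$
\|q(t)-q(s)\|_{L^1}\le2L\operatorname{TV}(\bar\rho)\,|t-s|,\qquad
\|q(t)-\rho(t)\|_{L^1}\le\varepsilon\operatorname{TV}(\bar\rho).
$$

By (H), every sequence $\varepsilon\to0$ has a subsequence along which $q_\varepsilon$ and $\rho_\varepsilon$ converge to a common limit $u$ in $C([0,T];L^1_{\rm loc})$ for every $T$. Clearly $0\le u\le R$ and $u(0,\cdot)=\bar\rho$.

**Step 4. Constants give the entropy inequalities.** Every constant $k\in[0,R]$ solves (4). Take $p=k$ in (5). By (3) and the identity $[V]-[g]=[f]$, the result can be written in distributions as

$$
|q_\varepsilon-k|_t+[f](q_\varepsilon,k)_x\le\varepsilon\,\Big(A_\varepsilon[g](q_\varepsilon,k)\Big)_{xx}.
$$

The function in parentheses is bounded by $LR$, so the right side tends to zero in distributions. Thus $u$ satisfies (2). By (K) the limit does not depend on the subsequence, so the whole family converges. ∎

The proof of the Bressan–Shen theorem is now complete. Nothing below was used in it.

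## 3. Bounded data

**Theorem 2.** *The conclusion of Theorem 1 holds for every measurable $\bar\rho:\mathbb R\to[0,R]$.*

*Proof.* Let $\varepsilon\le1/2$, $t\le T$ and $N=N_1$. In (6) take $p(t,x)=q_\varepsilon(t,x+h)$, multiply by $\varepsilon/|h|$, and let $h\to0$. Dominated convergence and the identity $\varepsilon q_x=q-\rho$ give

$$
N\big(q_\varepsilon(t)-\rho_\varepsilon(t)\big)\le e^{3LT}N(A_\varepsilon\bar\rho-\bar\rho).
$$

The right side tends to zero, because $A_\varepsilon$ is an approximate identity.

Given $\delta>0$, choose $\bar\rho^{\,\delta}:\mathbb R\to[0,R]$ of bounded variation with $N(\bar\rho-\bar\rho^{\,\delta})\le\delta$. Let $q^\delta_\varepsilon$ be the averaged solution with this datum. By (6),

$$
N\big(q_\varepsilon(t)-q^\delta_\varepsilon(t)\big)\le2e^{3LT}\delta .
$$

By Theorem 1, $q_\varepsilon^\delta$ converges in the norm $\sup_{t\le T}N(\cdot)$ as $\varepsilon\to0$. Since $\delta$ is arbitrary, $q_\varepsilon$ is Cauchy in that norm. Hence $q_\varepsilon$ and $\rho_\varepsilon$ have a common limit, and Step 4 identifies it as the entropy solution. ∎

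## Appendix A. Solvability for fixed $\varepsilon$

The following is known. We use the method of characteristics, as in [13].

**Proposition A.** *If $0\le m\le\bar\rho\le M\le R$, then (1) has exactly one solution, and it takes values in $[m,M]$.*

*Proof.* Uniqueness follows from (6) and $\rho=q-\varepsilon q_x$.

For existence, extend $v|_{[m,M]}$ continuously to $\mathbb R$ by constants. For $Y$ in the space $C_b(\mathbb R)$ of bounded continuous functions, put $Q=e^{Y/\varepsilon}A(e^{-Y/\varepsilon}\bar\rho)$. The map $Y\mapsto v(Q)$ is bounded, and it is Lipschitz on bounded subsets of $C_b(\mathbb R)$. So the ordinary differential equation $Y_t=v(Q)$, $Y(0)=0$, has a global solution. With $X(t,\xi)=\xi+Y(t,\xi)$, we have

$$
X_t=v(Q),\qquad Q(t,\xi)=\frac1\varepsilon\int_\xi^\infty e^{(X(t,\xi)-X(t,\zeta))/\varepsilon}\,\bar\rho(\zeta)\,d\zeta . \tag{7}
$$

Work on a bounded time interval, with constants $C$ that may depend on $\varepsilon$. By (3),

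$$
|Q(t,\xi)-Q(t,\xi')|\le C\big(|Y(t,\xi)-Y(t,\xi')|+|\xi-\xi'|\big).
$$

Gronwall's lemma then shows that $X$ and $Q$ are Lipschitz. Put $J=X_\xi$ and $\alpha=-v'(Q)/\varepsilon\ge0$, with $\alpha=0$ where $v'(Q)$ does not exist. Differentiating (7) in $\xi$ gives, almost everywhere,

$$
\varepsilon Q_\xi=QJ-\bar\rho,\qquad J_t=\alpha(\bar\rho-QJ),\qquad J(0,\cdot)=1 . \tag{8}
$$

Hence $J\ge e^{-Ct}$, and the maps $X(t,\cdot)$ are uniformly bi-Lipschitz. For a constant $k$, (8) gives

$$
(kJ-\bar\rho)_t=-\alpha Q\,(kJ-\bar\rho)+\alpha\bar\rho\,(k-Q).
$$

Now $\alpha=0$ unless $m\le Q\le M$. So the last term is nonnegative for $k=M$ and nonpositive for $k=m$. It follows that $mJ\le\bar\rho\le MJ$.

Define $\rho(t,X(t,\xi))=\bar\rho(\xi)/J(t,\xi)\in[m,M]$. The functions $Y$ and $\bar\rho/J$ are continuous in $t$ in the $L^\infty$ norm, and the maps $X(t,\cdot)$ are uniformly bi-Lipschitz. Therefore $\rho$ is continuous in $t$ with values in $L^1_{\rm loc}$.

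A change of variables in (7) gives $Q=(A\rho)(t,X)$. In particular $Q\in[m,M]$, so the extension of $v$ plays no role. Finally, for $\varphi\in C_c^1(\mathbb R)$,

$$
\frac d{dt}\int\rho\,\varphi\,dx=\frac d{dt}\int\bar\rho\,\varphi(X)\,d\xi=\int\rho\,v(A\rho)\,\varphi'\,dx ,
$$

which is (1). ∎

## Appendix B. The variation of the density

Bressan and Shen also bound the variation of $\rho_\varepsilon$ itself [2, Theorem 4.1]. Our proof of convergence does not need this, and in the presence of vacuum such uniform bounds can fail [9]. For completeness we recover their bound. The variable $\ln\rho$ and the sign condition are theirs, but the relaxation system is not needed.

**Proposition B.** *Let $\bar\rho$ have bounded variation, with $0<m\le\bar\rho\le M\le R$. Suppose that on $[m,M]$ the velocity is $C^2$, with $v'<0$ and $\min|v'|\ge(M-m)\max|v''|$. Then, for all $t\ge0$ and $\varepsilon>0$,*

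$$
\operatorname{TV}(\ln\rho_\varepsilon(t))\le\operatorname{TV}(\ln\bar\rho),
\qquad\text{and hence}\qquad
\operatorname{TV}(\rho_\varepsilon(t))\le\frac Mm\operatorname{TV}(\bar\rho).
$$

*Proof.* First let $\bar\rho$ be Lipschitz. Since $Q\in[m,M]$, (8) holds with the original $v$. The linear equation for $J$ then has Lipschitz coefficients, so $r=\bar\rho/J$ and $z=\ln r$ are Lipschitz on bounded time intervals. By (8),

$$
z_t=H:=\frac{v'(Q)(r-Q)}{\varepsilon},\qquad \varepsilon Q_\xi=J(Q-r).
$$

Thus $\operatorname{sgn}H=\operatorname{sgn}Q_\xi$. Moreover $\varepsilon H_\xi=v'(Q)r_\xi+\beta Q_\xi$, where $\beta=v''(Q)(r-Q)-v'(Q)\ge0$ by hypothesis. Almost everywhere,

$$
|z_\xi|_t=\operatorname{sgn}(r_\xi)H_\xi
\le\frac{v'(Q)|r_\xi|+\beta|Q_\xi|}{\varepsilon}
\le\operatorname{sgn}(Q_\xi)H_\xi=|H|_\xi .
$$

Integrating gives

$$
\int_{-n}^n|z_\xi(t,\xi)|\,d\xi\le\operatorname{TV}(\ln\bar\rho)+\int_0^t|H(s,n)|\,ds .
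$$

Since $H$ is bounded, each $r(t,\cdot)$ has bounded variation, and so has a limit at $+\infty$. Its forward average $Q(t,\cdot)$ has the same limit. Hence $H(s,n)\to0$ as $n\to\infty$, and the last integral tends to zero. The change of variables $X(t,\cdot)$ preserves variation, so the claim follows for Lipschitz data.

In general, mollify $\ln\bar\rho$. This preserves its bounds and does not increase its variation. By (6), the corresponding averages $q^n(t)$ converge to $q(t)$ in $L^1_{\rm loc}$. So $\rho^n(t)=q^n(t)-\varepsilon q^n_x(t)$ converges to $\rho_\varepsilon(t)$ in distributions, and then in $L^1_{\rm loc}$ by Helly's theorem. Lower semicontinuity of the variation completes the proof. ∎

## References

1. A. Bressan, *Hyperbolic Systems of Conservation Laws. The One-Dimensional Cauchy Problem*, Oxford University Press, 2000.
2. A. Bressan, W. Shen, On traffic flow with nonlocal flux: a relaxation representation, *Arch. Ration. Mech. Anal.* 237 (2020), 1213–1236. Theorem numbers refer to arXiv:1911.03636.
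3. A. Bressan, W. Shen, Entropy admissibility of the limit solution for a nonlocal model of traffic flow, *Commun. Math. Sci.* 19 (2021), 1447–1450.
4. G. M. Coclite, M. Colombo, G. Crippa, N. De Nitti, A. Keimer, E. Marconi, L. Pflug, L. V. Spinolo, Oleĭnik-type estimates for nonlocal conservation laws and applications to the nonlocal-to-local limit, arXiv:2304.01309.
5. G. M. Coclite, J.-M. Coron, N. De Nitti, A. Keimer, L. Pflug, A general result on the approximation of local conservation laws by nonlocal conservation laws: the singular limit problem for exponential kernels, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 40 (2023), 1205–1223.
6. G. M. Coclite, N. De Nitti, K. Huang, Singular limit for a class of nonlocal conservation laws via compensated compactness, arXiv:2511.15631.
7. G. M. Coclite, K. H. Karlsen, N. H. Risebro, A nonlocal Lagrangian traffic flow model and the zero-filter limit, arXiv:2302.03889.
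8. M. Colombo, G. Crippa, E. Marconi, L. V. Spinolo, Nonlocal traffic models with general kernels: singular limit, entropy admissibility, and convergence rate, *Arch. Ration. Mech. Anal.* 247 (2023); arXiv:2206.03949.
9. M. Colombo, G. Crippa, E. Marconi, L. V. Spinolo, Local limit of nonlocal traffic models: convergence results and total variation blow-up, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 38 (2021), 1653–1666.
10. M. G. Crandall, A. Majda, Monotone difference approximations for scalar conservation laws, *Math. Comp.* 34 (1980), 1–21.
11. C. De Lellis, F. Otto, M. Westdickenberg, Minimal entropy conditions for Burgers equation, *Quart. Appl. Math.* 62 (2004), 687–700.
12. N. De Nitti, K. Huang, Asymptotically compatible entropy-consistent discretization for a class of nonlocal conservation laws, arXiv:2510.00221.
13. A. Keimer, L. Pflug, Existence, uniqueness and regularity results on nonlocal balance laws, *J. Differential Equations* 263 (2017), 4023–4069.
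14. A. Keimer, L. Pflug, Nonlocal approximation principle for entropy solutions of scalar conservation laws, arXiv:2605.00635.
15. S. N. Kruzhkov, First order quasilinear equations in several independent variables, *Mat. Sb.* 81(123) (1970), 228–255.
16. E. Yu. Panov, Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy, *Math. Notes* 55 (1994), 517–525.
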